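\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\N}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\PiCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\CLc}{\mathsf{CL}_{\mathrm c}}
\newcommand{\CLB}[1]{\mathsf{CL}_{\mathsf B#1}}

\title{The reversals of Cousin's lemma from a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cousin's lemma says that every positive function on $[0,1]$ admits a fine tagged partition. We give a short proof of Barrett's theorem on its strength over $\RCA$:
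\begin{enumerate}
\item the continuous case is equivalent to $\WKL$;
\item the Baire 1 case implies $\ACA$, and is provable in $\PiCA$;
\item for $n\ge2$, the Baire $n$ case implies $\ATR$, and is provable in $\PiCA$.
\end{enumerate}
All three reversals come from one elementary estimate, applied to functions given by explicit formulae on the unit interval.
\end{abstract}

\section{Introduction}

Cousin's covering lemma dates from 1895 \cite{Cou}. Some sixty years later it became the foundation of the gauge integral of Kurzweil and Henstock. It is a compactness statement about a cover with one interval for each real number, and this makes it logically stronger than compactness for countable covers. Working with arbitrary functions in higher-order arithmetic, Normann and Sanders showed that such compactness, together with a search operator on $\N$, yields transfinite recursion \cite{NS}.

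In second-order arithmetic the functions must have countable codes. Barrett \cite{Bar} treated continuous functions and the finite Baire classes. Writing $\CLc$ and $\CLB n$ for these cases of the lemma, his main theorem states that over $\RCA$:
\begin{enumerate}
\item $\CLc$ is equivalent to $\WKL$;
\item $\PiCA$ proves $\CLB1$, which implies $\ACA$;
\item for each $n\ge 2$, $\PiCA$ proves $\CLB n$, which implies $\ATR$.
\end{enumerate}
Barrett, Downey and Greenberg \cite{BDG} then shortened the proofs and lowered the upper bounds. Theirs is the simplest treatment we know.

In both works the three reversals are separate arguments, and the third is much the hardest. It passes from partitions to covers, and from $[0,1]$ to Cantor space. There it defines a gauge by locating the first error in an alleged jump hierarchy. To see that this gauge is Baire 2, one computes it from the double jump and appeals to the correspondence between the double jump and Baire class 2.

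Here we use Cousin's lemma in its contrapositive form: a nonnegative function with no fine partition has a zero. Lemma \ref{lem:zero} gives a simple test for having no fine partition. In each reversal we write down a function which passes the test, and read the required set from the ternary digits of a zero. This removes several steps.
\begin{itemize}
\item There is no conversion to covers, and no transfer of gauges between spaces.
\item The Baire 2 gauge is a double limit of displayed continuous functions, so no theorem on Baire classes and definability is needed.
\item No first error is located, and no partial hierarchy is extended. The point which defeats a partition is always a rational, built from a finite string.
\item The first two reversals reach $\Sigma^0_1$ separation and $\Sigma^0_1$ comprehension directly. They do not rely on the reversals of the Heine--Borel theorem or of sequential completeness.
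\end{itemize}

Several ideas are inherited. Weighted sums of distance functions, and gauges bounded by half the distance to a missing point, appear in \cite{Bar,BDG}; Barrett credits the former to a construction of Ko. Testing an alleged hierarchy where it first fails is the idea of the earlier reversals; see also \cite{NS}. Our use of the agreement between partial hierarchies follows the proof that $\Sigma^1_1$ separation implies $\ATR$ \cite[Thm V.5.1]{Sim}, and a similar use occurs in \cite{ST}. For the upper bounds, Theorem \ref{thm:upper} is the classical supremum proof, and Theorem \ref{thm:wkl} is essentially the argument of \cite{BDG}.

\subsection*{Notational conventions}

\begin{itemize}
\item $\sigma$ and $\tau$ are finite binary strings, and $|\sigma|$ is the length of $\sigma$.
\item Sets are identified with their characteristic functions, and finite objects with their numerical codes.
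\item Formulae may have parameters. A system named at the head of a statement is the one in which it is proved.
\end{itemize}

\section{Subsystems of second-order arithmetic}

Besides the basic coding of reals and continuous functions, the proof uses only the following textbook facts. The numbers refer to \cite{Sim}.

\begin{proposition}\label{prop:facts}\
\begin{enumerate}
\item $\RCA$ proves $\Sigma^0_1$ bounding, the $\Pi^0_1$ least number principle, and bounded $\Sigma^0_1$ comprehension (\S II.3). The last says that for $\Sigma^0_1$ $\varphi$ and any $N$, there is $\sigma$ of length $N$ with $\sigma(a)=1\leftrightarrow\varphi(a)$ for $a<N$. We call this string $\varphi{\restriction}N$.
\item $\RCA$ proves that a series $\sum_a f_a$ of continuous functions with $|f_a|\le2^{-a}$ defines a continuous function (II.6.5).
\item Over $\RCA$, $\WKL$ is equivalent to $\Sigma^0_1$ separation: if the $\Sigma^0_1$ formulae $\varphi_0(a),\varphi_1(a)$ never hold together, there is $f\colon\N\to\{0,1\}$ with $\varphi_i(a)\to f(a)=i$ (IV.4.4). Also, $\WKL$ proves that a sequence of open intervals covering $[0,1]$ has a finite subcover (IV.1.1).
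\item Over $\RCA$, $\ACA$ is equivalent to $\Sigma^0_1$ comprehension (III.1.3). It proves that Cauchy sequences converge and bounded sequences have suprema (III.2.2), and it proves arithmetical induction along well-orders (V.2.1).
\item Over $\ACA$, $\ATR$ is equivalent to the existence of jump hierarchies (VIII.3.15): for every set $A$ and well-order $\alpha$, there is $H\subseteq\N\times\alpha$ with
\[
H^{[\beta]}=\big(A\oplus H^{[<\beta]}\big)'\qquad\text{for all }\beta\in\alpha .
\]
Here $H^{[\beta]}=\{e:(e,\beta)\in H\}$ and $H^{[<\beta]}=\{(e,\gamma)\in H:\gamma<_\alpha\beta\}$. This is also the form of $\ATR$ used in \cite{Bar,BDG}.
\end{enumerate}
\end{proposition}

\section{Analysis in second-order arithmetic}

\subsection{Gauges and partitions}

We code functions on $[0,1]$ as in \cite{Bar}. \emph{Baire 0} means total and continuous, and a \emph{Baire $n+1$} function is a pointwise Cauchy sequence $\delta=(\delta_s)$ of Baire $n$ functions.

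In $\RCA$ the value $\delta(x)$ need not exist, so inequalities are read through the approximations. Thus $\delta(x)\le r$ means that for each rational $q>r$ we have $\delta_s(x)<q$ for all large $s$. The relation $\delta(x)\ge r$ is symmetric, and $>$, $<$ are the negations of $\le$, $\ge$. In $\ACA$, for each fixed $n$, the values exist and are arithmetically definable from $x$ and the code, and the inequalities have their usual meaning.

\begin{definition}
A \emph{gauge} is a function $\delta$ with $\delta(x)>0$ for all $x\in[0,1]$. A \emph{partition} consists of reals $0=x_0<\dots<x_\ell=1$ and tags $t_j\in[x_j,x_{j+1}]$. The \emph{radius} of its $j$th block is
\[
r_j=\max\{t_j-x_j,\ x_{j+1}-t_j\}>0 .
\]
The partition is \emph{$\delta$-fine} if $\delta(t_j)\ge r_j$ for all $j<\ell$. Partitions of $[0,q]$ are defined likewise. The statement $\CLB n$ asserts that each Baire $n$ gauge has a fine partition, and $\CLc$ is $\CLB0$.
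\end{definition}

Taking constant sequences shows that $\CLB{(n+1)}$ implies $\CLB n$.

\begin{remark}
As in \cite{BDG}, a tag may be an endpoint of its block. The definition in \cite{Bar} asks for interior tags, but this must be relaxed for $n\ge1$: the Baire 1 gauge with $\delta(0)=1$ and $\delta(x)=x/2$ for $x>0$ forces $t_0=0$. Our three reversals and Theorem \ref{thm:wkl} are valid under either convention.
\end{remark}

\subsection{$\PiCA$ proves $\CLB n$}

\begin{theorem}\label{thm:upper}
For each $n$, $\PiCA$ proves $\CLB n$.
\end{theorem}

\begin{proof}
Let $\delta$ be a Baire $n$ gauge. Let $S$ consist of $0$ and the rationals $q\in(0,1]$ for which $[0,q]$ has a $\delta$-fine partition. This definition is $\Sigma^1_1$, so $S$ exists. Put $u=\sup S$, and take $q\in S$ with $q>u-\delta(u)$. Every rational $p$ with $u\le p\le\min\{1,u+\delta(u)\}$ lies in $S$: either $p=q$, or we can append the block $[q,p]$ with tag $u$. If $u<1$, some such $p$ exceeds $u$, which is impossible. So $u=1$, and taking $p=1$ gives $1\in S$.
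\end{proof}

\subsection{Using Cousin's lemma to find zeros}

For a string $\sigma$, put $y_\sigma=\sum_{a<|\sigma|}2\sigma(a)3^{-a-1}$. The intervals $I_\sigma=[y_\sigma,\,y_\sigma+3^{-|\sigma|}]$ are those of the middle-thirds construction. For $a\in\N$ and $i\in\{0,1\}$, let
\[
d_a^i(x)\ =\ \text{the distance from $x$ to }\ \bigcup\{I_\tau:|\tau|=a+1,\ \tau(a)=i\}.
\]
These functions $[0,1]\to[0,1]$ are piecewise linear with rational data, so they have a sequence of codes in $\RCA$. Say that $x$ \emph{has digit $i$ at $a$} if $d_a^i(x)=0$. Distinct intervals $I_\tau$ of the same length are disjoint, so $x$ has at most one digit at $a$. It may have none.

The rational $y_\sigma$ has digit $\sigma(a)$ at each $a<|\sigma|$, so $d_a^{\sigma(a)}(x)\le|x-y_\sigma|$. Summing gives our one estimate:
\begin{equation}\label{eq:D}
D_\sigma(x)\ :=\ \sum_{a<|\sigma|}2^{-a-2}\,d_a^{\sigma(a)}(x)\ \le\ \tfrac12\,|x-y_\sigma| .
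\end{equation}

\begin{lemma}[$\RCA$ for $n\le1$; $\ACA$ for $n=2$]\label{lem:zero}
Assume $\CLB n$. Let $\delta$ be a Baire $n$ function with the following property.
\begin{itemize}
\item[$(*)$] For every $N$ and every finite sequence $t_0,\dots,t_{\ell-1}$ in $[0,1]$, there is $\sigma$ such that $\delta(t_j)\le D_\sigma(t_j)+2^{-N}$ for all $j<\ell$.
\end{itemize}
Then $\delta(x)\le0$ for some $x\in[0,1]$.
\end{lemma}

\begin{proof}
Otherwise $\delta$ is a gauge, and so has a fine partition. Choose $N$ with $2^{-N}<r_j/2$ for all $j$, and let $\sigma$ be given by $(*)$ for the tags. Take the least $j$ with $y_\sigma\le x_{j+1}$. Then $y_\sigma$ lies in the $j$th block, so $|t_j-y_\sigma|\le r_j$. By \eqref{eq:D},
\[
r_j\ \le\ \delta(t_j)\ \le\ r_j/2+2^{-N}\ <\ r_j ,
\]
a contradiction.
\end{proof}

In each application $\sigma$ will have length $N$, and $2^{-N}$ will absorb the tail $\sum_{a\ge N}2^{-a-2}$.

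\section{Cousin's lemma for continuous functions}

\subsection{$\WKL$ proves $\CLc$}

\begin{theorem}\label{thm:wkl}
$\WKL$ proves $\CLc$.
\end{theorem}

\begin{proof}
The code of a continuous gauge $\delta$ lists pairs $(U,V)$ of rational open intervals with $\delta(U)\subseteq\overline V$. Consider the pairs in which $V$ has positive left endpoint. Since $\delta$ is total and positive, their intervals $U$ cover $[0,1]$. Finitely many suffice, so $\delta\ge1/\ell$ everywhere for some $\ell$. Take $\ell$ equal blocks, tagged at their midpoints.
\end{proof}

\subsection{$\CLc$ proves $\WKL$}

For the reversal, we penalise $x$ whenever $\varphi_i(a)$ holds but $x$ does not have digit $i$ at $a$.

\begin{theorem}[$\RCA$]\label{thm:rev0}
$\CLc$ implies $\WKL$.
\end{theorem}

\begin{proof}
We prove $\Sigma^0_1$ separation. Suppose the formulae $\varphi_i(a)\equiv\exists k\,\psi_i(a,k)$, with $\psi_0,\psi_1$ bounded, never hold together. Let $w_a^i\in[0,1]$ be the sum of $2^{-k-1}$ over those $k$ satisfying $\psi_i(a,k)$. This sequence of reals exists in $\RCA$, and $w_a^i>0$ exactly when $\varphi_i(a)$ holds. Define the continuous function
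\[
\delta\ =\ \sum_a 2^{-a-2}\big(w_a^0\,d_a^0+w_a^1\,d_a^1\big).
\]
At most one weight in each bracket is nonzero, so each bracket is at most $1$. Given $N$, let $\sigma=\varphi_1{\restriction}N$. Then $w_a^{1-\sigma(a)}=0$ for $a<N$, so $\delta\le D_\sigma+2^{-N}$ everywhere.

By Lemma \ref{lem:zero}, $\delta$ has a zero $x$. Hence $\varphi_i(a)$ implies $d_a^i(x)=0$. For each $a$, search for an $i$ satisfying the $\Sigma^0_1$ condition $d_a^{1-i}(x)>0$, and let $f(a)$ be the first one found. The search ends because $x$ has at most one digit at $a$. If $\varphi_i(a)$ holds, it cannot return $1-i$, so $f(a)=i$.
\end{proof}

\section{Cousin's lemma for Baire functions}

\subsection{$\CLB1$ proves $\ACA$}

With one limit available, we can prescribe every digit, by following an enumeration of a $\Sigma^0_1$ set.

\begin{theorem}[$\RCA$]\label{thm:rev1}
$\CLB1$ implies $\ACA$.
\end{theorem}

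\begin{proof}
Let $\varphi(a)\equiv\exists k\,\psi(a,k)$ with $\psi$ bounded. Let $\tau_s$ be the string of length $s$ with $\tau_s(a)=1\leftrightarrow(\exists k<s)\,\psi(a,k)$, and put $\delta_s=D_{\tau_s}$. Given $N$, let $\sigma=\varphi{\restriction}N$. By $\Sigma^0_1$ bounding, $\tau_s$ extends $\sigma$ for all large $s$, and for those $s$,
\[
D_\sigma\ \le\ \delta_s\ \le\ D_\sigma+2^{-N}.
\]
So $\delta=(\delta_s)$ is pointwise Cauchy, and is a Baire 1 function satisfying $(*)$.

Lemma \ref{lem:zero} gives $x$ with $\delta(x)\le0$. By the left-hand inequality, $D_{\varphi\restriction N}(x)=0$ for all $N$. That is, $x$ has digit $1$ at $a$ if $\varphi(a)$ holds, and digit $0$ otherwise. So $\varphi(a)$ is equivalent to the $\Pi^0_1$ formula $d_a^1(x)=0$, and $\{a:\varphi(a)\}$ exists by $\Delta^0_1$ comprehension.
\end{proof}

\subsection{$\CLB2$ proves $\ATR$}

In a recursion, the digit prescribed at $a$ depends on the earlier digits of $x$. We penalise $x$ at $a$ only if all those earlier digits are correct. Any two such points are prescribed the same digit at $a$, and this is just what $(*)$ requires.

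\begin{theorem}[$\RCA$]\label{thm:rev2}
$\CLB2$ implies $\ATR$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:rev1} we may work in $\ACA$. Fix a set $A$ and a well-order $\alpha$. For members of $\N\times\alpha$, write $(e',\gamma)\prec(e,\beta)$ if $\gamma<_\alpha\beta$. Regard $\prec$ as a relation on $\N$, in which all other numbers are isolated. It is transitive, and arithmetical induction along it is available.

Let $a=(e,\beta)\in\N\times\alpha$. A computation witnessing $e\in(A\oplus H^{[<\beta]})'$ depends on $H$ only through finitely many values $H(b)$ with $b\prec a$. Let $W_a$ be the set of finite partial functions $p$ from $\{b:b\prec a\}$ to $\{0,1\}$ which supply the answers for such a halting computation. For $a\notin\N\times\alpha$, let $W_a=\varnothing$. The sequence $(W_a)$ is arithmetical in $A$ and $\alpha$. By Proposition \ref{prop:facts}(v), it suffices to find $H$ such that, for all $a$,
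\begin{equation}\label{eq:H}
a\in H\quad\Longleftrightarrow\quad H\text{ extends some }p\in W_a .
\end{equation}

For $x\in[0,1]$, put
\[
\pi_p(x)=\prod_{b\in\operatorname{dom}p}d_b^{1-p(b)}(x),
\]
an empty product being $1$. This is positive exactly when no digit of $x$ contradicts $p$. Let $v_a(x)=1$ if $\pi_p(x)>0$ for some $p\in W_a$, and let $v_a(x)=0$ otherwise. Put $g_a(x)=d_a^{v_a(x)}(x)$. Call $x$ \emph{correct at $a$} if $g_a(x)=0$, that is, if $x$ has digit $v_a(x)$ at $a$. Call $x$ \emph{correct below $a$} if it is correct at every $b\prec a$. All these notions are arithmetical. Define
\[
\delta(x)\ =\ \sum_{a\,:\ x\text{ is correct below }a}2^{-a-2}\,g_a(x).
\]

\begin{claim}\label{clm:baire}
$\delta$ has a Baire 2 code.
\end{claim}

\noindent\emph{Proof of claim.} The following functions are continuous, with codes obtained uniformly from the indices:
\begin{gather*}
v_{a,s}=\min\Big\{1,\ s\sum_{p\in W_a,\ p<s}\pi_p\Big\},\qquad
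g_{a,s}=v_{a,s}\,d_a^1+(1-v_{a,s})\,d_a^0,\\
\delta_{m,s}=\sum_{a<m}2^{-a-2}\,g_{a,s}\prod_{b<m,\ b\prec a}(1-g_{b,s})^m .
\end{gather*}
Fix $x$. For each $a$ we have $v_{a,s}(x)=v_a(x)$, and hence $g_{a,s}(x)=g_a(x)$, for all large $s$. Therefore
\[
\lim_s\delta_{m,s}(x)=\sum_{a<m}2^{-a-2}\,g_a(x)\prod_{b<m,\ b\prec a}\big(1-g_b(x)\big)^m .
\]
If $x$ is correct below $a$, the product in the $a$th term is $1$ for all $m$. If not, fix $b\prec a$ with $g_b(x)>0$. For $m>b$ the product is at most $(1-g_b(x))^m$, which tends to $0$. The terms with $a\ge N$ total at most $2^{-N}$, whatever $m$ is. Hence $\lim_m\lim_s\delta_{m,s}(x)=\delta(x)$, proving the claim.

\begin{claim}\label{clm:agree}
If $x$ and $z$ are both correct below $a$, then $v_a(x)=v_a(z)$.
\end{claim}

\noindent\emph{Proof of claim.} Fix $x,z$ and use induction on $a$ along $\prec$. Let $b\prec a$. By transitivity both points are correct below $b$, so $v_b(x)=v_b(z)$. Both are also correct at $b$, so they have the same digit there. Since $v_a$ depends only on the digits at places $b\prec a$, the claim follows.

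\medskip
We now check $(*)$. Given $N$ and $t_0,\dots,t_{\ell-1}$, define $\sigma$ of length $N$ by setting $\sigma(a)=1$ exactly when some $t_j$ is correct below $a$ and has $v_a(t_j)=1$. By Claim \ref{clm:agree}, $v_a(t_j)=\sigma(a)$ whenever $a<N$ and $t_j$ is correct below $a$. So each term of $\delta(t_j)$ with $a<N$ is also a term of $D_\sigma(t_j)$, and $\delta(t_j)\le D_\sigma(t_j)+2^{-N}$.

By Claim \ref{clm:baire} and Lemma \ref{lem:zero}, $\delta$ has a zero $x$. The equation $\delta(x)=0$ says that whenever $x$ is correct below $a$, it is correct at $a$. By induction along $\prec$, $x$ is correct everywhere. Let $H=\{a:v_a(x)=1\}$. Then $x$ has digit $H(b)$ at every $b$, so $\pi_p(x)>0$ exactly when $H$ extends $p$. The definition of $v_a(x)$ now gives \eqref{eq:H}.
\end{proof}

\section{Conclusion}

We have now proved every part of the main theorem of \cite{Bar}.

\begin{theorem}[Barrett]\label{thm:main}
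Over $\RCA$:
\begin{enumerate}
\item $\CLc$ is equivalent to $\WKL$;
\item $\PiCA$ proves $\CLB1$, which implies $\ACA$;
\item for each $n\ge 2$, $\PiCA$ proves $\CLB n$, which implies $\ATR$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorems \ref{thm:wkl} and \ref{thm:rev0}. The upper bounds in (ii) and (iii) are Theorem \ref{thm:upper}. The lower bounds are Theorems \ref{thm:rev1} and \ref{thm:rev2}, since $\CLB n$ implies $\CLB2$ for $n\ge2$.
\end{proof}

Barrett asked for the exact strength of the Baire cases. It was shown in \cite{BDG} that $\ACA$ proves $\CLB1$, and that $\ATR$ with $\Delta^1_2$ induction proves every $\CLB n$. Although Theorem \ref{thm:main} does not need it, we close by recording that the lower bounds are exact.

The argument is that of \cite{BDG}, with the extra induction replaced by two choice principles provable in $\ATR$. The first is $\Sigma^1_1$ choice \cite[Thm V.8.3]{Sim}: if $\theta$ is $\Sigma^1_1$ and $\forall k\,\exists X\,\theta(k,X)$, there is a sequence $(X_k)$ of witnesses. The second is $\Pi^1_1$ numerical choice \cite[Thm 2.3]{ST}: if $\theta$ is $\Pi^1_1$ and $\forall k\,\exists m\,\theta(k,m)$, there is $f$ with $\forall k\,\theta(k,f(k))$. Sanders and Taranovsky \cite{ST} already connect numerical choice with Cousin's lemma in higher-order arithmetic, and we claim no priority here.

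\begin{proposition}
$\ATR$ proves each $\CLB n$, and $\ACA$ proves $\CLB1$.
\end{proposition}

\begin{proof}
Let $\delta$ be a Baire $n$ gauge. Call a closed dyadic interval $J\subseteq[0,1]$ \emph{good} if $\delta(t)$ exceeds the length $|J|$ for some $t\in J$. Call it \emph{bad} if it lies in no good interval. Badness is $\Pi^1_1$.

Suppose that for every $k$ there is a bad interval of length $2^{-k}$, and use numerical choice to select one, $B_k$. The dyadic intervals containing some $B_k$ form an infinite binary tree, and none of them is good. A path through this tree shrinks to a point $t$ with $\delta(t)\le2^{-k}$ for all $k$, which is impossible.

So for some $k$, every dyadic interval of length $2^{-k}$ lies in a good interval. By $\Sigma^1_1$ choice, select such a good interval for each, together with a witness $t$. The maximal selected intervals, each tagged by one of its selected witnesses, form a $\delta$-fine partition.

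If $\delta=(\delta_s)$ is Baire 1, then $J$ is good exactly when, for some $m$, the closed set
\[
\{t\in J:\ \delta_s(t)\ge|J|+2^{-m}\text{ for all }s\ge m\}
\]
is nonempty. By the Heine--Borel theorem this condition is arithmetical, and the least point of the set is arithmetically definable, uniformly in $J$ and $m$. So both selections can be made in $\ACA$.
\end{proof}

\end{document}
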